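\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\hyp}{\mathfrak{hyp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{$p$-local finite groups of rank three for odd prime $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

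\begin{document}

\begin{abstract}
Let $\Ff$ be a saturated fusion system over a $p$-group $S$ of $p$-rank three, $p$ odd, with $O_p(\Ff)=1$. For $p\ge5$ we show that $S$ is a Sylow $p$-subgroup of $\Sp_4(p)$ or of $G_2(p)$, or one particular group of order $7^5$. For $p=3$ we show that $S\cong\Z/3^k\wr\Z/3$ whenever $O^3(\Ff)=\Ff$. With earlier work over these groups, this classifies the reduced fusion systems of rank three at all odd primes. For $p\ge5$ we also remove the hypothesis $O_p(\Ff)=1$.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-local finite groups of Broto, Levi and Oliver \cite{BLO} abstract the conjugacy relations among the $p$-subgroups of a finite group. Some of them, called exotic, come from no finite group, and many such examples were found by classifying the saturated fusion systems over small $p$-groups. A basic measure of size is the \emph{rank} of a $p$-group $S$, the largest $r$ with $(\Z/p)^r\le S$. For odd $p$, the rank two case was settled by D\'{\i}az, Ruiz and Viruel \cite{DRV}, building on \cite{RV}, with a correction at $p=3$ by Parker and Semeraro \cite{PS2}.

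The next step was taken by Grazian \cite{Gr2}. She classified the systems with $O_p(\Ff)=1$ over groups of \emph{sectional} rank three for $p\ge5$, and left the prime $3$ open. For $p=3$, the computer enumeration in \cite{PS3} reaches order $3^7$. Bounding the sectional rank is more restrictive than bounding the rank: for $p\ge5$, a Sylow $p$-subgroup of $G_2(p)$ has rank three and sectional rank four. Here we treat rank three, at every odd prime.

\begin{theorem}\label{main}
Let $p$ be an odd prime, $S$ a $p$-group of rank three, and $\Ff$ a saturated fusion system over $S$ with $O_p(\Ff)=1$. Then one of the following holds:
\begin{enumerate}[\rm (1)]
\item $p\ge5$ and $S$ is isomorphic to a Sylow $p$-subgroup of $\Sp_4(p)$ or of $G_2(p)$;
\item $p=7$, $|S|=7^5$, and $\Ff$ is the exotic system of \cite[Theorem C]{Gr2};
\item $p=3$ and $S\cong\Z/3^k\wr\Z/3$ for some $k\ge1$;
\item $p=3$, $O^3(\Ff)\ne\Ff$, and the group $\hyp(\Ff)$ underlying $O^3(\Ff)$ has rank two or is isomorphic to $\Z/3\wr\Z/3$.
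\end{enumerate}
\end{theorem}

\begin{proof}
Some essential subgroup must move $\Omega_1(Z(S))$, and Proposition \ref{types} divides such subgroups into four types. These are analysed in Theorem \ref{five} for $p\ge5$ and in Theorem \ref{three} for $p=3$.
\end{proof}

For $p\ge5$ no hypothesis on $\Ff$ is needed.

\begin{theorem}\label{all}
Let $p\ge5$ and let $\Ff$ be any saturated fusion system over a $p$-group $S$ of rank three. Then one of the following holds:
\begin{enumerate}[\rm (1)]
\item $\Ff$ is constrained, and so is the fusion system of a finite group;
\item $S\cong p^{1+2}_+\times\Z/p^k$, with the second factor normal in $\Ff$;
\item $O_p(\Ff)=1$, and Theorem \ref{main}(1) or (2) holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem \ref{main} with Propositions \ref{splitfive} and \ref{constrained}.
\end{proof}

Some comments are in order.
\begin{itemize}
\item A reduced system, and in particular a simple one, satisfies $O_p(\Ff)=1$ and $O^p(\Ff)=\Ff$, so it falls under Theorem \ref{main}(1)--(3). The reduced systems over those groups are known: see \cite{PS1} for $G_2(p)$, and \cite{Ol,COS,OR} for the groups with an abelian subgroup of index $p$. This completes the classification of reduced systems of rank three for odd $p$.
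\item All four cases of Theorem \ref{main} occur. The groups $\SL_4(q)$ and $\mathrm{P\Gamma L}_3(q^3)$, with $q\equiv1\bmod3$, give (3) and (4); compare the introduction of \cite{Gr2}.
\item At $p=3$ we do not classify the systems with $O_3(\Ff)\ne1$, and in case (4) we do not list the possible extensions of $O^3(\Ff)$.
\item Two ideas are taken from Grazian \cite{Gr2}: to study the essential subgroups that move $\Omega_1(Z(S))$, and to extend automorphisms along the normalizer tower of a soft subgroup in the sense of H\'ethelyi \cite{He}. For $p\ge5$ we prove that $S$ has maximal class and order at most $p^6$, and then identify it by \cite{Gr2,GP}.
\end{itemize}

\noindent{\bf Organization of the paper:} Section \ref{s:review} collects facts on fusion systems. Section \ref{s:types} describes the four types of essential subgroups that move the center, and Section \ref{s:split} studies one of them in detail. Section \ref{s:fixed} concerns the remaining essential subgroups. Sections \ref{s:five} and \ref{s:three} deal with $p\ge5$ and $p=3$. The Appendix contains the group theory that we use.

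\noindent{\bf Notation:} The prime $p$ is odd, $c_g$ is the map $x\mapsto x^g=g^{-1}xg$, and $[x,y]=x^{-1}x^y$. We write $p^n$ for an elementary abelian group of that order, and $p^{1+2n}_+$ for an extraspecial group of exponent $p$. If $\Omega_1(P)\le Z(P)$, we put
$$P^\flat=\{x^p\mid x\in\Omega_2(P)\}\le\Omega_1(P)$$
(see Lemma \ref{central}). Fix a generator $\lambda$ of $\F_p^\times$. If a $p'$-automorphism acts on a section of order $p$ as the $\lambda^j$-th power map, we say that the section has \emph{weight} $j\in\Z/(p-1)$. The weights of a larger section are those of its composition factors. Weights add under nonzero commutator pairings. Standard facts on coprime action \cite[Chapter 5]{Go} are used without comment.

\section{$p$-local finite groups}\label{s:review}

We follow \cite[Part I]{AKO}. In rank three, each saturated fusion system has a unique centric linking system \cite[Theorem E]{BLO}, so we work only with fusion systems.

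Throughout, $\Ff$ is a saturated fusion system over $S$ and $Z=\Omega_1(Z(S))$. A subgroup $D<S$ is \emph{essential} if it is $\Ff$-centric and fully normalized and $\Out_\Ff(D)$ has a strongly $p$-embedded subgroup. We then put $L_D=O^{p'}(\Aut_\Ff(D))$. The system is \emph{constrained} if $C_S(O_p(\Ff))\le O_p(\Ff)$; such systems come from finite groups \cite[Theorem I.4.9]{AKO}.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm (a)]
\item Let $P$ be fully centralized, let $PC_S(P)\le R\le N_S(P)$, and let $\alpha\in\Aut_\Ff(P)$ normalize $\Aut_R(P)$. Then $\alpha$ extends to an element of $\Aut_\Ff(R)$. If $\alpha$ has $p'$-order, the extension can be chosen of $p'$-order, and of the same order as $\alpha$ if $P$ is centric.
\item A subgroup $X$ is normal in $\Ff$ if and only if it is $\Aut_\Ff(S)$-invariant and is an $L_D$-invariant subgroup of every essential $D$.
\item Let $D$ be essential and $g\in N_S(D)$. If $c_g$ lies in a normal $p$-subgroup of $L_D$, then $g\in D$. This applies when $c_g$ stabilizes an $L_D$-invariant chain from $1$ to $D$.
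\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the extension axiom. By Alperin's theorem, the Frattini argument and (a), $\Ff$ is generated by $\Aut_\Ff(S)$ and the groups $L_D$. So (b) follows from \cite[Proposition I.4.5]{AKO}. Part (c) holds because $O_p(\Aut_\Ff(D))=\Inn(D)$ and $C_S(D)\le D$.
\end{proof}

\begin{lemma}\label{selfc}
Let $D$ be essential, and let $W\le D$ be $L_D$-invariant with $\Omega_1(C_D(W))\le W$. Then $C_{\Aut_\Ff(D)}(W)$ is a $p$-group and $C_S(W)\le D$. Moreover, if $W\unlhd\Ff$ and $\Omega_1(C_S(W))\le W$, then $\Ff$ is constrained.
\end{lemma}

\begin{proof}
A $p'$-automorphism of $D$ that centralizes $W$ centralizes $D/C_D(W)$, and also $C_D(W)$ by Lemma \ref{facts}(b). So it is trivial. Lemma \ref{basic}(c) now gives $N_{C_S(W)}(D)\le D$, whence $C_S(W)\le D$. In the last statement, $WC_S(W)$ is normal in $\Ff$ by Lemma \ref{basic}(b).
\end{proof}

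\section{Essential subgroups that move the center}\label{s:types}

From now on $S$ has rank three. In particular, if $A\le S$ and $A\cong p^3$, then $\Omega_1(C_S(A))=A$.

\begin{definition}
An essential subgroup $E$ is \emph{moving} if $L_E$ does not centralize $Z$.
\end{definition}

If no essential subgroup is moving, then $Z\unlhd\Ff$ by Lemma \ref{basic}(b).

\begin{proposition}\label{types}
Let $E$ be essential. Assume that $E$ is moving or that $Z(E)$ has rank three. Then $|N_S(E):E|=p$, and $E$ is of one of the following types.
\begin{itemize}
\item \emph{Pearl:} $E\cong p^2$, $E$ is not normal in $S$, and $S$ has maximal class.
\item \emph{Irreducible:} $A=\Omega_1(E)\cong p^3$ is an irreducible $L_E$-module and is the only subgroup $p^3$ of $S$. Also $E=C_S(A)$ has index $p$ in $S$, and the elements of $S\setminus E$ act on $A$ with a single Jordan block.
\item \emph{Split:} $A=\Omega_1(E)\cong p^3$, $E=C_S(A)$, and $L_E/\Inn(E)\cong\SL_2(p)$. Here $A$ is the direct product of a natural module $V$ and a trivial module.
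\item \emph{Parabolic:} $V=\Omega_1(Z(E))$ is the only normal subgroup $p^2$ of $S$, $E=C_S(V)$, and $A=\Omega_1(Z_2(E))\cong p^3$. Put $C=C_S(A)$. Then $V$ and $E/C\cong\Hom(A/V,V)$ are natural modules for $L_E/\Inn(E)\cong\SL_2(p)$, and $S/C$ is a Sylow $p$-subgroup of $\GL(A)$.
\end{itemize}
Except possibly in the split case, $|Z|=p$ and $E$ is moving.
\end{proposition}

\begin{proof}
Suppose first that $A=\Omega_1(Z(E))$ has rank three. Then $A=\Omega_1(E)$. By Lemma \ref{selfc}, $E=C_S(A)$ and $\Out_\Ff(E)$ embeds in $\GL(A)$. By Lemma \ref{facts}(e), either $E$ is split, or $L_E$ is irreducible on $A$ and $N_S(E)/E$ is generated by an element of order $p$ with a single Jordan block.

In the second case put $N=N_S(E)=N_S(A)$. If $g\in N_S(N)\setminus N$, then $A^g\unlhd N$ and $A^g\nleq E$, while $[A,A^g,A^g]=1$. This is impossible, so $N=S$. Any other subgroup $p^3$ would meet $A$ in a subgroup $p^2$ centralized by an element of $S\setminus E$, which is also impossible.

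Now let $E$ be moving, with $V=\Omega_1(Z(E))$ of rank at most two. The group $L_E$ is generated by the conjugates of $\Aut_S(E)$, which centralizes $Z$. Hence $|Z|=p$, $|V|=p^2$, and $L_E$ induces $\SL_2(p)$ on $V$.

Suppose that $E$ has rank two. Then $\Omega_1(E)=V$, and $E=C_S(V)$ by Lemma \ref{selfc}. Take normal subgroups $U<B$ of $S$ with $U\cong p^2$ and $B\cong p^3$ (Lemma \ref{facts}(a)). If $V$ were normal in $S$, then $VC_B(V)\le E$ would have rank three. So $V\ne U$, and therefore $U\nleq E$. Then $E=C_E(U)\times\gen v$ for some $v\in V\setminus Z$, so $V\nleq\Phi(E)$. As $V$ is irreducible, $\Phi(E)=1$ and $E=V=C_S(v)$. By Lemma \ref{facts}(d), $S$ has maximal class.

Suppose finally that $E$ has rank three. A normal subgroup $p^3$ of $E$ contains $V$, so it lies in $A=\Omega_1(Z_2(E))$. The group $A$ has exponent $p$ and $A'\le V$. By Lemma \ref{small} we have $|A/V|\le p^2$, so $A'$ is cyclic. Irreducibility of $V$ gives $A'=1$, and $A\cong p^3$.

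By Lemma \ref{selfc}, $C\le E$. The group $E/C$ is a nonzero submodule of $\Hom(A/V,V)$, so it is all of it. Since $L_E$ centralizes $A/V$, Lemma \ref{selfc} shows that $C_{L_E}(V)$ is a $p$-group. Thus $L_E/\Inn(E)\cong\SL_2(p)$ and $C_S(V)=E$.

Let $U\cong p^2$ be normal in $S$. Then $[E,U]\le Z$, so $U$ normalizes $E$ and centralizes $E/C$. Hence $U\le E$, and then $U\le A$. As $[u,E]=V$ for $u\in A\setminus V$, we get $U=V$.
\end{proof}

The name pearl comes from \cite{Gr1}, where it also covers essential subgroups $p^{1+2}_+$.

Let $E$ be split or parabolic. We fix the following notation.
\begin{itemize}
\item $\gen z=C_V(N_S(E))$.
\item $h\in L_E$ has order $p-1$, normalizes $\Aut_S(E)$, and has weight $1$ on $\gen z$.
\item $\gen a$ is the subgroup of $V$ of weight $-1$ complementary to $\gen z$.
\item $\tau=h^{(p-1)/2}$ and $\gen t=C_A(\tau)$, so that $A=V\times\gen t$.
\end{itemize}
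In the parabolic case $\tau$ inverts $E/C$. So in both cases $\Omega_1(C_E(\tau))=\gen t$, and $C_E(\tau)=\gen c$ is cyclic and centralized by $h$.

\begin{lemma}\label{orderp}
If $p\ge5$ and $E$ is split or parabolic, then $L_E$ has an element of order $p$ that acts nontrivially on $V$.
\end{lemma}

\begin{proof}
The group $C_{L_E}(\tau)$ is an extension of a cyclic $p$-group by $\SL_2(p)$. The extension is central, and it splits, because $\SL_2(p)$ is perfect and has cyclic Sylow $p$-subgroups.
\end{proof}

\section{Essential subgroups of split type}\label{s:split}

Let $E$ be split. Put $N_0=E$ and $N_{i+1}=N_S(N_i)$, and let $n$ be minimal with $N_n=S$. Put $T_i=[N_i,a]$, a normal subgroup of $N_i$.

\begin{lemma}\label{soft}
If $n\ge2$, then $E=V\times\gen c=C_S(a)$, $Z(N_1)=\gen z\times\gen c$ and $T_1=\gen z$.
\end{lemma}

\begin{proof}
Take $g\in N_2\setminus N_1$. Then $A^g\nleq E$, so $A\cap E^g=C_A(A^g)=\gen{z,t}$. Since $\Phi(E)\le E^g$, the $L_E$-invariant subgroup $E^\flat$ lies in $\gen{z,t}$, hence in $\gen t$. By Lemma \ref{central}, $\tau$ centralizes $E/A$, so $E=V\times\gen c$.

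Now $Z(N_1)=E\cap E^g$ is a $\tau$-invariant maximal subgroup of $E$ not containing $a$. So it equals $\gen{z,c}$. Finally $C_{N_1}(a)=E$, which forces $C_S(a)=E$.
\end{proof}

Thus $E$ is a soft subgroup. That its normalizer tower has steps of index $p$ is due to H\'ethelyi \cite{He}, and the extension of automorphisms along the tower is used in \cite[Section 1]{Gr2}. The main point of the next lemma is (c).

\begin{lemma}\label{tower}
Let $n\ge2$. For $1\le i\le n$:
\begin{enumerate}[\rm (a)]
\item every $\Ff$-conjugate of $N_{i-1}$ has index $p$ in its normalizer in $S$;
\item $h$ extends to an element of order $p-1$ of $\Aut_\Ff(N_i)$;
\item $|T_i|=p^i$, $N_{i-1}=ET_i$ and $N_{i-1}'=T_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $i=1$ is clear. Assume the statements up to some $i<n$. By (a), the only subgroups between $E$ and $N_i$ are the $N_j$. Take $g\in N_{i+1}\setminus N_i$ and put $x=a^g\in N_i$.

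\emph{Step 1: $N_i'=T_i$.} Suppose $x\in N_{i-1}$. Then
$$|C_{N_{i-1}}(x)|\ge|N_{i-1}:N_{i-1}'|=|E|,$$
so $E^g=C_S(x)\le N_{i-1}$. Also $T_i^g=[N_i,x]\le N_{i-1}$. Hence $g$ normalizes $N_{i-1}=ET_i$, a contradiction.

Therefore $N_i=\gen{E,x}$, and by symmetry $N_i=\gen{E^g,a}$. It follows that $T_i=[N_i,a]$ and $T_i^g=[N_i,x]$ both equal the normal closure of $[a,x]$ in $N_i$. So $x$ is central modulo $T_i$, and $N_i'=T_i$. Comparing orders,
$$N_i/T_i=\gen a\times\gen x\times\gen c,$$
where we use the same letters for images.

\emph{Step 2: proof of (a) and (b) for $i+1$.} As $|T_i:T_{i-1}|=p$ and $T_{i-1}=(ET_i)'\le[T_i,N_i]$, we have $T_{i-1}=\gamma_3(N_i)$. The group $N_i/T_{i-1}$ has derived subgroup of order $p$ and the abelian maximal subgroup $N_{i-1}/T_{i-1}$. So its center $K/T_{i-1}$ has index $p^2$. The subgroup $K$ is characteristic in $N_i$, and $N_i/K\cong p^2$. Also $K/T_i$ is a $\tau$-invariant maximal subgroup of $N_{i-1}/T_i=\gen a\times\gen c$ not containing $a$. Hence $K=T_i\gen c$.

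Let $\varphi\in\Hom_\Ff(N_i,S)$. The group $N_S(\varphi N_i)$ permutes the $p+1$ maximal subgroups of $\varphi N_i$ containing $\varphi K$. By (a), the stabilizer of $\varphi N_{i-1}$ is $\varphi N_i$. So $|N_S(\varphi N_i):\varphi N_i|=p$, which is (a) for $i+1$.

In particular, $N_{i+1}$ fixes exactly one maximal subgroup $M$ of $N_i$ containing $K$, and the other $p$ are conjugate to $N_{i-1}$. By (a), $M$ is not $\Ff$-conjugate to $N_{i-1}$. So $\Aut_\Ff(N_i)$ preserves the chain $\Phi(N_i)<K<M<N_i$, whose factors have order $p$. Hence its Sylow $p$-subgroup $\Aut_S(N_i)$ is normal, and $h$ extends to $N_{i+1}$.

\emph{Step 3: proof of (c) for $i+1$.} Put $y=[a,g]\in M\setminus N_{i-1}$. Let $\tau$ act on $N_{i+1}/N_i$ by the sign $\varepsilon$. Both $g$ and $\tau$ preserve the flag $\gen{a,y,t}>\gen{y,t}>\gen t>1$ in $\Omega_1(N_i/T_i)$. On its factors $\tau$ acts by $-1$, $-\varepsilon$ and $+1$. If $[y,g]\notin T_i$, the last sign would be $(-\varepsilon)\varepsilon=-1$.

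So $[y,g]\in T_i$, and $T_i\gen y$ is a normal subgroup of $N_{i+1}$ of order $p^{i+1}$. Modulo it, $a$ is central. Thus $T_{i+1}=T_i\gen y$ and $N_i=ET_{i+1}$. With Step 1, this is (c) for $i+1$.
\end{proof}

\begin{proposition}\label{closure}
Let $E$ be split and let $P$ be the normal closure of $V$ in $S$. Then $P\cap E=V$, $z\in Z$, and $E$ is moving. If $n\ge2$, then moreover:
\begin{enumerate}[\rm (a)]
\item with $T=T_n$, we have $a^S=aT$ and $P=T\gen a$;
\item $T_i/T_{i-1}$ has weight $i$ and $N_i/N_{i-1}$ has weight $i+1$;
\item if $t\notin Z$ and $m$ is minimal with $[N_m,t]\ne1$, then $[N_m,t]=\gen z$ and $p-1$ divides $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $n=1$ then $P=V$ and there is nothing to prove. Let $n\ge2$. Since $|a^S|=|S:E|=p^n=|T|$, we get (a). As $N_{n-1}=P\gen c$ has order $p^{n+1}|\gen c|$, we have $P\cap\gen c=1$. So $P\cap E=V$ and $1\ne P\cap Z\le\gen z$.

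Commutation with $a$ maps $N_i/N_{i-1}$ onto $T_i/T_{i-1}$, and $T_{i+1}/T_i\cong N_i/N_{i-1}$ for $i<n$. This gives (b) by induction.

In (c) we have $m\ge2$, and $\Omega_1(Z(N_{m-1}))=\gen{z,t}$ is normal in $N_m$. So $[N_m,t]=\gen z$, and comparing weights gives $m+1\equiv1\bmod(p-1)$.
\end{proof}

\begin{proposition}\label{bigcenter}
If $|Z|>p$, then $O_p(\Ff)\ne1$.
\end{proposition}

\begin{proof}
We may assume that there are moving subgroups. They are all split, and for each of them $Z=\gen{z,t}$ and $P\cap Z=\gen z$. Two normal subgroups of $S$ of rank at least two intersect nontrivially, so they share a nontrivial element of $Z$. Hence $\gen z$ does not depend on $E$, and it is $\Aut_\Ff(S)$-invariant.

By Maschke's theorem, $\gen z$ has an $\Aut_\Ff(S)$-invariant complement $X$ in $Z$. For each moving $E$, the map $\tau|_Z$ extends to $S$, so $X=\gen t$. Thus every $L_D$ centralizes $X$, and $X\unlhd\Ff$.
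\end{proof}

\begin{proposition}\label{splitfive}
If $p\ge5$ and $\Ff$ has a split essential subgroup, then $S\cong p^{1+2}_+\times\Z/p^k$, with the second factor normal in $\Ff$.
\end{proposition}

\begin{proof}
Suppose $n\ge2$. By Proposition \ref{closure}(c), $t$ centralizes $N_2$. The group $T_2$ lies in the subgroup generated by two conjugates of $a$ in $N_1$, which has class two, so $T_2\cong p^2$. Thus $B=T_2\times\gen t\cong p^3$ is normal in $N_2$, with weights $0,1,2$. Its centralizer in $N_2$ has index $p$ and does not contain $a$. So it covers $N_2/N_1$, which has weight $3$. This contradicts Lemma \ref{central}.

Hence $n=1$. By Lemmas \ref{orderp} and \ref{lift}, $E^\flat\le\gen t$, so again $E=V\times\gen c$. As $S/E$ has weight $2$, we have $S=VC_S(\tau)$ and $C_S(\tau)=\gen c\times\gen s$, where $\gen s=[C_S(\tau),h]$ has order $p$. So $S=V\gen s\times\gen c$, with $V\gen s\cong p^{1+2}_+$.

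By Maschke's theorem, $S'$ has an $\Aut_\Ff(S)$-invariant complement $X$ in $Z(S)$. Every essential $D$ is an abelian maximal subgroup of $S$, hence split. Its involution $\tau$ extends to $S$, which forces $X=C_D(\tau)$. This subgroup is $L_D$-invariant, so $X\unlhd\Ff$.
\end{proof}

\section{Essential subgroups that fix the center}\label{s:fixed}

Given a flag $Z<U<A$ with $A\cong p^3$, call an automorphism of $A$ a \emph{reflection} if it preserves the flag and acts on $Z$, $U/Z$, $A/U$ by $1$, $-1$, $1$.

\begin{lemma}\label{transv}
Let $|Z|=p$, let $U\cong p^2$ be normal in $S$, and let $D$ be essential and not moving. Then $U\le D$. Suppose that $g\in S\setminus D$ satisfies $[D,g]\le U$. Then:
\begin{enumerate}[\rm (a)]
\item there is $Q\cong p^{1+2}_+$ with $U<Q\le D$ and $[Q,D]=Z$, such that $g$ acts nontrivially on $Q/Z$;
\item there is $h\in\Aut_\Ff(D\gen g)$ of order $p-1$ that centralizes $Z$ and $D/Q$, and has weights $1$, $-1$, $2$ on $U/Z$, $Q/U$, $D\gen g/D$;
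\item if $U<A\le D\gen g$ and $A\cong p^3$, then $\Aut_\Ff(A)$ contains a reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[D,U]\le Z$, Lemma \ref{basic}(c) gives $U\le D$. Let $H\ge\Out_S(D)$ be strongly $p$-embedded in $\Out_\Ff(D)$, and choose $\alpha\in L_D$ with image outside $H$. Let $X=\gen{c_g,c_g^\alpha}\le L_D$, with image $\bar X$ in $\Out_\Ff(D)$. If $O_p(\bar X)\ne1$, then $O_p(\bar X)\le H$ and so $\bar X\le H$, whereas the image of $c_g^\alpha$ is not in $H$. Hence $O_p(\bar X)=1$.

Put $Q=UU^\alpha$. It has exponent $p$, and $[Q,D]\le Z$. The group $X$ centralizes $D/Q$ and $Z$. So $\bar X$ acts faithfully on $Q/Z$, which gives $|Q/Z|=p^2$ and $\bar X\cong\SL_2(p)$. Choose $h\in X$ of order $p-1$ normalizing $\gen{c_g}\Inn(D)$, with weight $1$ on $U/Z$. Extending it to $D\gen g$ gives (b). Put $\sigma=h^{(p-1)/2}$.

If $Q$ were abelian, then $\sigma$ would both centralize and invert $D/C_D(Q)\le\Hom(Q/Z,Z)$. Then $Q\le Z(D)$, and $D$ would be moving by Propositions \ref{types} and \ref{closure}. This proves (a).

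For (c), note that $\sigma$ centralizes $D\gen g/Q$. So it normalizes $C_{QA}(U)=A$ and centralizes $A/U$.
\end{proof}

\begin{proposition}\label{irred}
Let $E$ be irreducible, and assume that $A$ is not normal in $\Ff$. Then $S$ has maximal class, or $p=3$ and $S\cong\Z/3^k\wr\Z/3$.
\end{proposition}

\begin{proof}
As $A$ is the only subgroup $p^3$ of $S$, some essential $D$ does not contain it. If $D$ is moving, then it is a pearl and we are done. Otherwise apply Lemma \ref{transv} with $U=[A,S]$ and $g\in A\setminus U$. We get an element $x\in Q\setminus E$ of order $p$ and a reflection $\theta\in\Aut_\Ff(A)$, which extends to $E$.

By irreducibility and Lemma \ref{central}, every layer of $E$ is isomorphic to $A$ as an $\Aut_\Ff(E)$-module, and the top layer is $E/\Phi(E)$. If $p\ge5$, then Lemma \ref{lift} applied to $c_x$ gives $E=A$. So $S$ has order $p^4$ and maximal class.

Let $p=3$. If $E'\ne1$, commutation gives a nonzero module map $\Lambda^2A\to A$, which must be an isomorphism. But $\theta$ has eigenvalues $1,-1,-1$ on $\Lambda^2A$ and $1,1,-1$ on $A$. So $E\cong(\Z/3^k)^3$. Now $E/\Phi(E)$ is a free $\F_3\gen x$-module of rank one. Hence $E$ is a cyclic $(\Z/3^k)\gen x$-module, and it is free by its order. Thus $S\cong\Z/3^k\wr\Z/3$.
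\end{proof}

\section{The primes $p\ge5$}\label{s:five}

In this section $p\ge5$.

\begin{lemma}\label{parfive}
If $E$ is parabolic, then $E/V$ is extraspecial of order $p^3$, and $S$ has maximal class and order $p^6$.
\end{lemma}

\begin{proof}
The $L_E$-invariant subgroups of $A$ are $1$, $V$ and $A$. So Lemmas \ref{orderp} and \ref{lift} give $C^\flat=1$. Thus $C=A$ and $|S|=p^6$.

Suppose that $E/V$ is abelian. Then $[E,\tau]$ has order $p^4$ and is inverted by $\tau$, so it is abelian. Its $p$-th powers form an invariant subgroup of $V$, which is trivial by the same two lemmas. This gives rank four, a contradiction.

So $E/V$ is extraspecial and $E'=A$. It follows that $|\gamma_2(S)|=p^4$, $\gamma_3(S)=A$, $\gamma_4(S)=V$ and $\gamma_5(S)=Z$.
\end{proof}

\begin{theorem}\label{five}
If $O_p(\Ff)=1$, then Theorem \ref{main}(1) or (2) holds.
\end{theorem}

\begin{proof}
There is a moving subgroup, and it is not split by Proposition \ref{splitfive}. By Propositions \ref{types} and \ref{irred} and Lemma \ref{parfive}, $S$ has maximal class. By Lemma \ref{maxclass}, $|S|\le p^6$.

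If $|S|\le p^5$, then $S$ has no section $p^4$, so it has sectional rank three. For such groups, \cite[Theorem C]{Gr2} states that if $p\ge5$ and $O_p(\Ff)=1$, then $S$ is a Sylow $p$-subgroup of $\Sp_4(p)$ or Theorem \ref{main}(2) holds.

If $|S|=p^6$, then $S$ is exceptional by Lemma \ref{maxclass}. By \cite[Theorem B]{GP}, an exceptional group of maximal class that carries a system with $O_p(\Ff)=1$ is a Sylow $p$-subgroup of $G_2(p)$, unless $p\ge11$ and its order is $p^{p-1}$. The latter is excluded here.
\end{proof}

We turn to the systems with $O_p(\Ff)\ne1$.

\begin{lemma}\label{weights}
Let $D$ be essential and let $Y<A\le D$, with $|Y|=p^2$ and $A\cong p^3$ normal in $N_S(D)$. If $L_D$ normalizes $Y$ and induces a $p$-group on it, then $L_D$ normalizes $A$.
\end{lemma}

\begin{proof}
Let $W=\gen{A^{L_D}}$. Then $Y\le Z(W)$ and $[W,D]\le Y$, so $W$ has exponent $p$. By Lemma \ref{small}, $|W|\le p^4$.

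If $W\ne A$, then $L_D$ induces $\SL_2(p)$ on $W/Y$. Choose a $p'$-element of $L_D$ that normalizes $\Aut_S(D)$ and has weight $1$ on $A/Y$, and extend it to $N=N_S(D)$. Then $N/C_N(W/Y)$ has weight $2$. But $A$ has weights $0,0,1$. So the weights of $C_N(A)$ are among $0,1$ by Lemma \ref{central}, and those of $N/C_N(A)$ are among $0,\pm1$. This is impossible for $p\ge5$.
\end{proof}

\begin{lemma}\label{nomoving}
If no essential subgroup is moving, then $\Ff$ is constrained.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of normal subgroups $p^3$ of $S$. If every member of $\mathcal N$ is an $L_D$-invariant subgroup of every essential $D$, then $\gen{\mathcal N}\unlhd\Ff$ and Lemma \ref{selfc} applies. This happens if $|Z|=p^3$. It also happens if $|Z|=p^2$, by Lemmas \ref{basic}(c) and \ref{weights}. So we may assume that $|Z|=p$ and that some $A\in\mathcal N$ fails this condition for some $D$. Put $C=C_S(A)$, and take $U<A$ normal in $S$ of order $p^2$.

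\emph{Case 1: $A$ and $D$ can be chosen with $A\nleq D$.} Apply Lemma \ref{transv} with $g\in A\setminus U$, and put $K=C_D(Q)$. Then $D=QK$, $h$ centralizes $K$, and $C_{DA}(U)=KA$. The quotient $KA/K\cong p^2$ has weights $1,2$. So $B=[KA,h]$ centralizes $K$ and covers $KA/K$. It is abelian, because $U$ is central in $KA$. Hence $KA=K\times B$. Therefore $K$ is cyclic, and $A=\Omega_1(KA)$ is $h$-invariant with weights $0,1,2$.

Take $x\in Q\setminus U$. It acts on $A$ with a single Jordan block. By Lemma \ref{lift}, $C^\flat\le Z$. So $C/A$ is cyclic, $C$ is abelian, and $[C,x]\le A$ by the same lemma.

Let $\gen e$ be the center of the Sylow $p$-subgroup of $\GL(A)$ that stabilizes $Z<U<A$. Then $\Aut_S(A)$ is $\gen{c_x}$, $\gen{c_x,e}$ or that Sylow subgroup. In each case $h|_A$ normalizes it, so $h|_A$ extends to a $p'$-automorphism of $S$. For this automorphism, $C/A$ has weight $0$, $A/U$ has weight $2$, $c_x$ has weight $-1$, and $e$ has weight $-2$. It follows that $[C,x]=U=[A,x]$. Thus $C=AC_C(x)$. Moreover $C_C(x)=K$, because $C_C(x)$ centralizes $D$.

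Suppose that some $s\in S$ induces $e$ on $A$. Then $s$ commutes with $x$ modulo $C$, so it normalizes $K$. It centralizes $K$ because $-2\ne0$. So $C/U$ is central in $C\gen{s,x}/U$. The weight $-3$ does not occur in $C/U$, so $[s,x]\in U$. After multiplying $s$ by an element of $A$, we get that $s$ centralizes $U$, $x$ and $K$. Then $s\in D\le C\gen x$, a contradiction.

Hence $S=C\gen x=DA$, $Z(S)=K$ and $S'=U$. An essential subgroup containing $A$ would equal $C$ and be moving. So the above applies to every essential subgroup. The group $\Aut_\Ff(S)$ acts on $S/UK\cong p^2$ as a $p'$-group. It normalizes $C/UK$, and hence also a complement $\ell$. The eigenlines of $h$ are $C/UK$ and $D/UK$, of distinct weights $2$ and $-1$. So $D/UK=\ell$. Thus $D$ is the only essential subgroup, and $D\unlhd\Ff$.

\emph{Case 2: every essential subgroup contains every member of $\mathcal N$.} We first claim that, for any essential $D$ such that $L_D$ does not normalize $A$, there is $B\cong p^{1+4}_+$ with $A\le B\le D$ and $B'=Z$.

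By Lemma \ref{weights}, $L_D$ does not normalize $U$. Choose $\alpha\in L_D$ normalizing neither $A$ nor $U$. Then $[A,A^\alpha]\le U\cap U^\alpha=Z$, so $AA^\alpha$ is $p^{1+4}_+$ or $p^{1+2}_+\times p$. In the first case the claim holds.

In the second case, the center $Y=A\cap A^\alpha$ of $AA^\alpha$ satisfies $[Y,D]\le Z$. Also $A=UY$ or $A^\alpha=U^\alpha Y$. Either way $[A,D]\le Z$. So $AA^\alpha$ lies in the $L_D$-invariant group
$$W=\{w\in D\mid w^p=1,\ [w,D]\le Z\}.$$
If $W=AA^\alpha$, then $Y$ is $L_D$-invariant, contrary to Lemma \ref{weights}. So $W\cong p^{1+4}_+$ by Lemma \ref{small}, and the claim holds.

Fix such a $B$. By Lemma \ref{lift}, $C^\flat\le C_A(B)=Z$. As in Case 1, $C$ is abelian and $[C,B]\le A$. So $BC=C_S(A/Z)$ has class at most $3<p$. Hence $B=\Omega_1(BC)$ is normal in $S$. Note that $|S:BC|\le p$.

Suppose that $B_1\ne B$ is another subgroup $p^{1+4}_+$ of $S$. Then $B\cap B_1$ has index $p$ in both, so it contains some $Q\cong p^{1+2}_+$. The group $\gen{C_B(Q),C_{B_1}(Q)}$ has order $p^4$, and it has exponent $p$ by Lemma \ref{facts}(c). It therefore contains a subgroup $p^3$, which together with $Q$ gives rank four. So $B$ is the only subgroup of $S$ of its isomorphism type.

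Let $D$ be any essential subgroup. If $L_D$ does not normalize $A$, then $B\le D$ by the claim. If it does, then $C_{L_D}(A/Z)$ is a normal $p$-subgroup of $L_D$ by Lemma \ref{selfc}. So $N_B(D)\le D$, and again $B\le D$. Thus $B\unlhd\Ff$, and Lemma \ref{selfc} applies.
\end{proof}

\begin{proposition}\label{constrained}
If $O_p(\Ff)\ne1$ and no essential subgroup is split, then $\Ff$ is constrained.
\end{proposition}

\begin{proof}
By Lemma \ref{nomoving}, we may assume that there is a moving $E$. By Lemma \ref{selfc}, we may assume that $O_p(\Ff)$ contains no subgroup $p^3$.

Now $O_p(\Ff)$ is an $L_E$-invariant subgroup of $E$ that contains $Z$ and is normal in $S$. So $E$ is neither a pearl nor irreducible. Thus $E$ is the unique parabolic subgroup, and $O_p(\Ff)=V$ by Lemma \ref{parfive}.

Any other essential $D$ is not moving, so $L_D$ induces a $p$-group on $V$. Then $A\le D$ by Lemma \ref{basic}(c), and $L_D$ normalizes $A$ by Lemma \ref{weights}. Hence $A\unlhd\Ff$, a contradiction.
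\end{proof}

\section{The prime $3$}\label{s:three}

In this section $p=3$ and $|Z|=3$. We begin with a transfer lemma in the spirit of the theorems of Hall--Wielandt and Yoshida (see \cite{DGPS}). Recall that $\hyp(\Ff)\le\foc(\Ff)$ \cite[Section I.7]{AKO}.

\begin{lemma}\label{transfer}
Assume that $S$ has no abelian maximal subgroup, and let $t$ lie in a normal subgroup $B\cong3^3$ of $S$. Let $\chi$ be an $\Aut_\Ff(S)$-invariant homomorphism from $S$ to an abelian $3$-group. If $\chi(t)\ne1$, then $t\notin\foc(\Ff)$.
\end{lemma}

\begin{proof}
By \cite[Proposition 5.5]{BLO}, there is a characteristic biset for $\Ff$. Its orbits are given by morphisms $\varphi_i\in\Hom_\Ff(P_i,S)$, the number $r$ of indices with $P_i=S$ is prime to $3$, and the homomorphism
$$\tilde\chi=\prod_i\tr_{P_i}^S(\chi\circ\varphi_i)$$
is $\Ff$-stable. So $\tilde\chi$ kills $\foc(\Ff)$.

A factor with $P_i<S$ has the form $\tr_M^S(\psi)$ for a maximal subgroup $M$. If $t\notin M$, its value at $t$ is $\psi(t^3)=1$. If $t\in M$ and $x\in S\setminus M$, the value is $\psi(tt^xt^{x^2})=\psi([t,x,x])$. This is also $1$, since $[B,S,S]\le Z\le M'$. Hence $\tilde\chi(t)=\chi(t)^r\ne1$.
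\end{proof}

\begin{proposition}\label{splitthree}
If $E$ is split, then $\hyp(\Ff)$ is a proper subgroup of $S$ of maximal class.
\end{proposition}

\begin{proof}
As $|Z|=3$, we have $t\notin Z$ and $n\ge2$. We use Proposition \ref{closure}; in particular $m$ is even.

All elements of $aT$ have order $3$. So for $y\in T$, with $y_j=y^{a^{-j}}$, we have $y_0y_1y_2=1$. The same identity for $y^{-1}$ gives $y_2y_1y_0=1$, so the $y_j$ commute. If $y\in T\setminus T_{n-1}$, they generate $T$. Let $\omega$ be a primitive cube root of unity and $\pi=\omega-1$. Then $T\cong\Z[\omega]/\pi^n$, with $a$ acting as $\omega$ and $T_i=\pi^{n-i}T$. In particular $T_2=\Omega_1(T)$.

As $a$ is central modulo $T$, the group $S$ acts on $T$ by multiplication by units of $\Z[\omega]/\pi^n$. Since $\tau$ inverts $a$ and fixes $t$, the unit corresponding to $t$ is fixed by complex conjugation. So it is an integer congruent to $1$ modulo $3$.

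Put $S_0=C_S(T_2)$ and $K=S_0\cap N_{n-1}=T\gen c$. Then $K\unlhd S$ and $S/K\cong3^2$. The elements of order $3$ in $K$ lie in $T\gen t$, and the action of $t$ just found shows that $B=\Omega_1(K)=T_2\times\gen t$. An abelian maximal subgroup of $S$ would contain $T_2$, so it would be $S_0$; then $t$ would be central in $S_0\gen a=S$. So Lemma \ref{transfer} applies, once we construct $\chi$.

\emph{Case 1: $[T,t]\ne1$.} The group $S'$ lies between $T$ and $T\gen c$ and centralizes $T$, so $S'=T$. Thus $\Aut_\Ff(S)$ acts, through a $3'$-group, on the abelian group $\Aut_S(T)$. It fixes $c_t$, which is a power map. Let $\chi$ be the map $S\to\Aut_S(T)$ followed by the projection onto the fixed points.

\emph{Case 2: $[T,t]=1$.} Then $n=m$ is even and $[S,t]=Z$. So $\tau$ inverts $S_0/K$ and centralizes the cyclic group $K/T$. Hence $S_0/T$ is abelian, and again $S'=T$. As in Step 2 of Lemma \ref{tower}, $K/T_{n-1}$ is the center of $S/T_{n-1}$. So $K$ and $B$ are characteristic in $S$.

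Let $\theta\in\Aut_\Ff(S)$ act on $Z$, $S/S_0$ and $B/T_2$ by the signs $\zeta$, $\alpha$ and $\kappa$. The pairing $S_0/K\times B/T_2\to Z$ shows that $\theta$ acts on $S_0/K$ by $\zeta\kappa$. So it acts on $T/T_{n-1}\cong\Lambda^2(S/K)$ by $\alpha\zeta\kappa$. On the other hand, $S_0$ acts on $T$ by units congruent to $1$ modulo $\pi^2$. So there are nonzero pairings
$$T_i/T_{i-1}\times S/S_0\to T_{i-1}/T_{i-2}\qquad(2\le i\le n),$$
and the sign on $T/T_{n-1}$ is $\zeta\alpha^{n-1}=\zeta\alpha$. Hence $\kappa=1$, and $\Aut_\Ff(S)$ fixes $tS'\ne1$. Let $\chi$ be the projection of $S/S'$ onto the fixed points.

In both cases $t\notin\hyp(\Ff)$. Since $V\le\hyp(\Ff)$, the centralizer of $a$ in $\hyp(\Ff)$ is $V$. Now apply Lemma \ref{facts}(d).
\end{proof}

Now let $E$ be parabolic, and put $E_0=[E,\tau]$. The coset $\tau\Inn(E)$ is the only involution of $L_E/\Inn(E)$, so $E_0$ is $\Aut_\Ff(E)$-invariant. As $E$ is characteristic in $S$, the subgroup $E_0$ is also $\Aut_\Ff(S)$-invariant. Reflections of $A$ refer to the flag $Z<V<A$.

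\begin{proposition}\label{parabelian}
If $E_0$ is abelian, then $\hyp(\Ff)$ has rank two.
\end{proposition}

\begin{proof}
The involution $\tau$ inverts $E_0$, so all composition factors of $E_0$ are natural modules. Hence $\Omega_1(E_0)=V$, $E_0\cong(\Z/3^k)^2$ with $k\ge2$, and $E=E_0\rtimes\gen c$.

The maps $e\mapsto[e,t]$ and $e\mapsto e^{3^{k-1}}$ are both $L_E$-isomorphisms $E_0/\Phi(E_0)\to V$, so they agree up to sign. Thus $t$ acts on $E_0$ as the scalar $1\pm3^{k-1}$. So the determinant $\chi\colon S\to(\Z/3^k)^\times$ of the action on $E_0$ is $\Aut_\Ff(S)$-invariant, and $\chi(t)\ne1$. An abelian maximal subgroup of $S$ would contain $V$ and so equal $E$, which is not abelian. By Lemma \ref{transfer}, $t\notin\hyp(\Ff)$.

Therefore $\hyp(\Ff)\cap E=E_0$. A subgroup $3^3$ of $\hyp(\Ff)$ would contain $V$, and so would lie in $E_0$. This is impossible.
\end{proof}

\begin{lemma}\label{parnonab}
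Assume that $E_0$ is not abelian, and put $\Omega=\Omega_2(C)$.
\begin{enumerate}[\rm (a)]
\item $\Aut_\Ff(A)$ contains no reflection.
\item Suppose that $e^3$ centralizes $\Omega$ for some $e\in E\setminus C$. Then $C^\flat=V$, $C=Z(E)\gen t$, and $[e_1,e_2]\notin V$ whenever $e_1,e_2$ generate $E$ modulo $C$. Also, there is $g\in Z(E)$ with $[g,x]\in V\setminus Z$ for all $x\in S\setminus E$.
\item $\Aut_\Ff(A)$ normalizes $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A reflection normalizes $\Aut_S(A)$, so it extends to $S$. Together with $L_E$ it generates a group $H$ that centralizes $A/V$ and induces $\GL_2(3)$ on $V$. By Lemma \ref{central}, every $H$-composition factor of $E$ is trivial or isomorphic to $V$. Those of $E_0/E_0'$ are inverted by $\tau$, so they are isomorphic to $V$. Hence a composition factor of $E_0'/\gamma_3(E_0)$ is also one of $V\otimes V$. But the factors of $V\otimes V$ are the determinant and the irreducible symmetric square. So $E_0'=1$, a contradiction.

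(b) \emph{Step 1: $C^\flat\le V$.} Otherwise $C^\flat=A$, and cubing identifies $\Omega/A$ with $A$. Commutation gives an equivariant homomorphism $C\to\Hom(\Omega/A,A)=\End(A)$. Let $I$ be its image. We claim that
\begin{equation}\label{preserve}
\text{if $C^\flat=A$, then every element of $I$ preserves $V$.}
\end{equation}
Suppose that $f\in I$ does not. Let $\nu\in\End(A)$ have kernel $V$ and image in $V$. Then $1+\nu\in\Aut_E(A)$, so $(1+\nu)f(1-\nu)-f\in I$. This map restricts on $V$ to the rank one endomorphism $\nu f|_V$, which is not a scalar. Now $\End(V)$ is the sum of the scalars and the irreducible $\SL_2(3)$-module of trace zero maps. So $I$ has a composition factor of order $27$. But $C$ has none, by Lemma \ref{central}. This proves \eqref{preserve}.

Let $\Omega_V=\{v\in\Omega\mid v^3\in V\}$. By \eqref{preserve}, $[\Omega_V,C]\le V$. So commutation gives an $L_E$-invariant pairing $\Omega_V/A\times E/C\to A/V$. Identify both factors with $V$, by $v\mapsto v^3$ and by $y\mapsto[t,y]$. The pairing becomes an $\SL_2(3)$-invariant form on $V$, so it is alternating.

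Take $u\in\Omega$ with $u^3=t$, and put $v=[u,e]$. Then $v^3=[t,e]$, so $[v,e]\in V\le Z(E)$. Therefore $[u,e^3]=v^3[v,e]^3=[t,e]\ne1$, contrary to the hypothesis.

\emph{Step 2: the structure of $E$.} By Step 1, $\tau$ inverts $E/A$, so $E'\le A$. If $E/V$ were abelian, $\tau$ would have no fixed points on $E_0$, and $E_0$ would be abelian. So $E'=A$ and $E$ has class three.

Let $e_1,e_2$ generate $E$ modulo $C$, and let $u\in C$. As $[e_1,e_2]\in A$ commutes with $u$, the Hall--Witt identity gives $[u,e_1,e_2]=[u,e_2,e_1]$. The two sides lie in the independent subgroups $\gen{[t,e_2]}$ and $\gen{[t,e_1]}$ of $V$. So both are trivial, and $[u,e_1]\in V$. Hence $[C,E]\le V$, and it follows that $[e_1,e_2]\notin V$.

Now $C=C_0\gen t$, where $C_0=[C,\tau]$ is inverted by $\tau$. For $u\in C_0$ and $y\in E$ we have
$$[u,y]^{-1}=[u,y]^\tau=[u^{-1},y^{-1}]=[u,y].$$
So $C_0\le Z(E)$.

\emph{Step 3: $C\ne A$.} Take $x\in S\setminus E$ and $y\in E$ such that $w=[y,x]$ generates $Z(S/C)$ modulo $C$. Suppose $C=A$. Then the cube of an element of $E\setminus A$ lies in $V$ and depends only on its coset modulo $A$. As $x$ fixes $wA$, we get $w^3\in Z$. Since $E$ has class three,
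$$(y^3)^x=(yw)^3=y^3w^3[w,y]^3[w,y,y][w,y,w]^5\equiv y^3[w,y,y]\pmod Z.$$
But $x$ centralizes $V/Z$, so $[w,y,y]\in Z$. This is false, because $[w,y]\in A\setminus V$ and $[A,y]\nleq Z$.

So $C_0>V$, $C^\flat=V$ and $\Omega_2(C_0)\cong(\Z/9)^2$. Write this last group additively, and let $\nu=c_x-1$. Choose $u$ in it with $3u\notin Z$, and put $g=\nu u$. Then $3g\ne0$ and $\nu g\in V$. From $(1+\nu)^3u=u$ we get $\nu^2g=-3g\ne0$. So $\nu g\in V\setminus Z$, as required.

(c) Otherwise $\Aut_\Ff(A)$ contains $\SL_3(3)$. Its elements extend to $C$, so $C^\flat$ is $1$ or $A$. If $C^\flat=A$, then by \eqref{preserve} the $\SL_3(3)$-module $I$ preserves every plane of $A$, so it consists of scalars. As all composition factors of $C$ are now isomorphic to $A$, we get $I=0$. So in both cases $C$ centralizes $\Omega$. Since $e^3\in C$ for all $e\in E$, part (b) gives $C^\flat=V$, a contradiction.
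\end{proof}

\begin{proposition}\label{parnormal}
If $E_0$ is not abelian and $E$ is the only moving subgroup, then $V\unlhd\Ff$.
\end{proposition}

\begin{proof}
Let $D\ne E$ be essential. Then $V\le D$ by Lemma \ref{transv}. Suppose that $L_D$ does not normalize $V$.

By Lemmas \ref{transv}(c) and \ref{parnonab}(a), there is no $g\in S\setminus D$ with $[D,g]\le V$ and $A\le D\gen g$. Taking $g=t$ gives $A\le D$. Hence
\begin{equation}\label{nog}
\text{every $g\in S$ with $[D,g]\le V$ lies in $D$.}
\end{equation}
Let $W=\{w\in D\mid w^3=1,\ [w,D]\le Z\}$. This is an $L_D$-invariant subgroup, with $V<W$ and $[W,A]\le Z$.

\emph{Case 1: $W\cap E\nleq A$.} Take $w\in(W\cap E)\setminus A$. Then $w\notin C$, so Lemma \ref{parnonab}(b) applies. The element $g$ given there lies in $D$ by \eqref{nog}. So $[W,g]\le Z$, which forces $W\le E$. As $[W,A]\le Z$, the image of $W$ in $S/C$ is central, and $W\le A\gen w$.

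If $W=A\gen w$, then $V=Z(W)$ is $L_D$-invariant, a contradiction. So $W=V\gen w$. Since $L_D$ moves $V$, some $s\in N_S(D)$ satisfies $[w,s]\in V\setminus Z$. If $D\le E$, then $W=\gen{V^{L_D}}\le Z(D)$, whereas $[w,t]\ne1$. So $D\nleq E$, and after multiplying $s$ by an element of $D$ we may assume $s\in E$. Lemma \ref{parnonab}(b) now gives $s\in\gen{w,t}Z(E)$. Then $[w,s]\in Z$, a contradiction.

\emph{Case 2: $W\cap E\le A$.} By Lemma \ref{parnonab}(c), $L_D$ does not normalize $A$. So there is $x\in W\setminus E$. Now $D$ centralizes $xC$, and $C_{S/C}(xC)=C_S(A/Z)/C$. Hence $A\le W$ and $W=A\gen x$.

Put $Y=Z(W)=C_A(x)$. Then $|Y|=9$ and $A=VY$. As $L_D$ moves $A$, it induces $\SL_2(3)$ on $W/Y$. It induces a $3$-group on $Y$. Let $\sigma\in L_D$ be a $2$-element that inverts $W/Y$. Then $\sigma$ centralizes $Y$ and normalizes $A$, and it normalizes $V$ by Lemma \ref{parnonab}(c). So $\sigma|_A$ is a reflection, contrary to Lemma \ref{parnonab}(a).

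Thus every $L_D$ normalizes $V$, and $V\unlhd\Ff$.
\end{proof}

\begin{theorem}\label{three}
If $p=3$ and $O_3(\Ff)=1$, then Theorem \ref{main}(3) or (4) holds.
\end{theorem}

\begin{proof}
By Proposition \ref{bigcenter} we do have $|Z|=3$, and there is a moving subgroup. If some moving subgroup is a pearl or irreducible, then (3) holds by Propositions \ref{types} and \ref{irred} and Lemma \ref{maxclass}. If one is split, then (4) holds by Proposition \ref{splitthree} and Lemma \ref{maxclass}.

Otherwise the only moving subgroup is the parabolic subgroup $E$. Then $E_0$ is abelian by Proposition \ref{parnormal}, and (4) holds by Proposition \ref{parabelian}.
\end{proof}

\appendix
\section{Rank three $p$-groups}

Here $P$ is a finite $p$-group, with $p$ odd.

\begin{lemma}\label{facts}
\begin{enumerate}[\rm (a)]
\item If $P$ has rank at least three, it has a normal subgroup $p^3$ \cite[Theorem 5.4.15]{Go}.
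\item A $p'$-automorphism of $P$ that centralizes $\Omega_1(P)$ is trivial \cite[Theorem 5.3.10]{Go}.
\item If $P$ has class less than $p$, then $\Omega_1(P)$ has exponent $p$ \cite[III.10.2, III.10.5]{Hu}.
\item If $|C_P(x)|=p^2$ for some $x\in P$, then $P$ has maximal class \cite[III.14.23]{Hu}.
\item Let $H\le\GL_3(p)$ have a strongly $p$-embedded subgroup. Then $O^{p'}(H)$ is $\SL_2(p)$, $\PSL_2(p)$, or $13:3$ with $p=3$ (\cite[Theorem 1.7]{Gr1}, \cite[Section 2]{PS1}). In the first case $\F_p^3$ is the sum of a natural and a trivial module. In the other cases it is irreducible, and elements of order $p$ have a single Jordan block.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{central}
Let $\Omega_1(P)\le Z(P)$. Then the $p$-th power map induces injective, $\Aut(P)$-equivariant homomorphisms
$$\Omega_{i+1}(P)/\Omega_i(P)\to\Omega_i(P)/\Omega_{i-1}(P)$$
between the successive \emph{layers} of $P$, and $[\Omega_2(P),P]\le\Omega_1(P)$. In particular, every layer above the first embeds in $P^\flat$. Hence the composition factors of $P$, for any group of automorphisms containing $\Inn(P)$ or of $p'$-order, occur in $\Omega_1(P)$.
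\end{lemma}

\begin{proof}
By \cite{Bu}, the elements of order $p$ of $P/\Omega_1(P)$ are again central. So $\Omega_2(P)$ has class at most two, with derived subgroup of exponent $p$. The $p$-th power map on $\Omega_2(P)$ is therefore a homomorphism with kernel $\Omega_1(P)$. Now use induction.
\end{proof}

The next lemma extends a computation for $\Z/p^n\times\Z/p^n$ made in \cite[Section 3]{DRV}.

\begin{lemma}\label{lift}
Let $p\ge5$, let $P$ have rank at most three, and let $\alpha\in\Aut(P)$ satisfy $\alpha^p=1$. If $P$ is abelian, then $\alpha$ fixes all $p$-th powers. If $\Omega_1(P)\le Z(P)$, then $\alpha$ centralizes $P^\flat$.
\end{lemma}

\begin{proof}
Let $P$ be abelian, written additively, and put $\nu=\alpha-1$. Then $\nu$ is nilpotent and $\nu^3P\le pP$. Expanding $(1+\nu)^p=1$ shows that $p\nu$ and $\nu^p$ differ by a unit of $\Z[\nu]$. So
$$p\nu P=\nu^pP\le p\nu^{p-3}P\le\nu(p\nu P),$$
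and $p\nu P=0$. For the second statement, apply the first to $\Omega_2(P)$ with Baer's addition $x+y=xy[y,x]^{1/2}$, which preserves powers and automorphisms.
\end{proof}

\begin{lemma}\label{small}
Let $W$ have exponent $p$ and rank at most three.
\begin{enumerate}[\rm (a)]
\item If $W'\le Y\le Z(W)$ with $|Y|=p^2$, then $|W|\le p^4$.
\item If $|W'|=p$, then $W$ is $p^{1+2}_+$, $p^{1+2}_+\times p$ or $p^{1+4}_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\le W/Y$ has dimension three, the commutator map $\Lambda^2X\to Y$ has a nonzero kernel. Every element of $\Lambda^2X$ is decomposable, so $W$ would have rank at least four. This proves (a). In (b), $W\cong p^{1+2j}_+\times p^k$, which has rank $j+k+1$.
\end{proof}

A group $P$ of maximal class is \emph{exceptional} if $C_P(\gamma_2(P)/\gamma_4(P))\ne C_P(Z_2(P))$.

\begin{lemma}\label{maxclass}
Let $P$ have maximal class and order $p^n$.
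\begin{enumerate}[\rm (a)]
\item If $p=3$, then $P$ has rank two or $P\cong\Z/3\wr\Z/3$.
\item If $p\ge5$ and $P$ has rank three, then $n\le6$, and $P$ is exceptional if $n=6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is due to Blackburn; see \cite[Theorem A.1]{DRV}. For (b), let $n\ge6$. The subgroup $\gamma_{n-4}(P)$ has order $p^4$ and exponent $p$ \cite[III.14.14, III.14.16]{Hu}. Its derived subgroup is $[\gamma_{n-4}(P),\gamma_{n-3}(P)]\le\gamma_{2n-7}(P)$, which is trivial for $n\ge7$. If $n=6$ and $P$ is not exceptional, then $P$ has positive degree of commutativity \cite{Bl}, so $[\gamma_2(P),\gamma_3(P)]=1$. In both cases $P$ has rank at least four.
\end{proof}

\end{document}
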